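\documentclass[letterpaper,oneside,reqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,booktabs,enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cube}{\{-1,1\}^n}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sT}{\mathsf T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hZ}{\widehat Z}
\newcommand{\hL}{\widehat L}
\newcommand{\hw}{\widehat w}
\newcommand{\bL}{\overline L}
\newcommand{\cC}{\mathcal C}
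\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Round}{Round}
\DeclareMathOperator{\trunc}{trunc}
\newcommand{\ppart}[1]{\par\smallskip\noindent\textit{#1.}\hspace{0.5em}\ignorespaces}

\begin{document}

\title[Sampling the SK model by a conditional second moment]{Sampling the Sherrington--Kirkpatrick model at $\beta<1$\\ by a conditional second moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the Gibbs measure of the Sherrington--Kirkpatrick (SK) model can be sampled in polynomial time at every $\beta<1$, a theorem of Lee, Sandhu and Shi. The total-variation error and the failure probability over the disorder can be made any inverse polynomial in the number of spins.

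The sampler is a branching process that reveals one spin at a time. It needs to know the partition function of a subcube only up to polynomial factors, and only on average. We construct such an estimate from runs of $O(\log n)$ adaptive matrix-vector products, and we verify it by a second moment computation conditional on those products. The proof uses no stochastic localization, cavity estimates, state evolution or convexity of the TAP free energy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A\sim\mathsf{GOE}(n)$, so that $A$ is symmetric and its entries on and above the diagonal are independent centered Gaussians, of variance $2/n$ on the diagonal and $1/n$ off it. The Sherrington--Kirkpatrick (SK) model at inverse temperature $\beta$ is the random measure
\[
 \mu_{\beta A}(\sigma)\propto\exp\Big(\frac\beta2\ip{\sigma}{A\sigma}\Big),\qquad \sigma\in\cube .
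\]
Lee, Sandhu and Shi \cite[Theorem 1.1]{LSS26} proved that for each $\beta<1$, with high probability over $A$, this measure can be sampled in polynomial time with $o_n(1)$ error in total-variation distance (TVD). We prove their theorem with a different algorithm, in the stronger quantitative form since obtained in \cite{DHMR26,HLY26}.

\begin{theorem}\label{thm:main}
Let $0<\beta<1$ and $K\ge1$. For all $n\ge n_0(\beta,K)$, Algorithm~\ref{alg:main} runs in time $n^{O_{\beta,K}(1)}$, and with probability at least $1-n^{-K}$ over $A\sim\mathsf{GOE}(n)$ the law of its output is within TVD $n^{-K}$ of $\mu_{\beta A}$.
\end{theorem}

The case $K=1$ already gives the guarantee of \cite{LSS26}. As the input is a real matrix, running time counts operations on real numbers (arithmetic, comparisons, elementary functions, integer parts) and biased coin flips. Beyond textbook probability, the only outside results used are Hoeffding's lemma and Gaussian concentration, both stated in \S\ref{sec:prelim}.

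\subsection{Technical overview}
Write $L(\sigma)$ for the Gibbs weight, normalized to have expectation $1$ over $A$.

\subsubsection*{Algorithm}
We run a population of particles down the binary tree of prefixes of $\sigma$. Particles split or die so that the expected number at a prefix is proportional to a computable \emph{surrogate} for the total weight below it. At the leaves the surrogate is the true weight, and we output a random particle. An inaccurate surrogate does not bias the expected leaf counts. It only increases their variance and the size of the population, so a polynomial loss can be absorbed by using more particles (\S\ref{sec:branching}).

\subsubsection*{Analysis}
We must therefore estimate $\pi[L]=\int L\,d\pi$ up to polynomial factors, where $\pi$ is uniform on a subcube. For a product measure $\pi$ with mean $m$, the usual second moment computation gives $\E\,\pi[L]^2\le e^{O_\beta(1+\norm m^2)}$ when $\beta<1$. The only obstruction is a large mean, and we remove it iteratively.

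Reveal $A$ in the direction $v$ of $m$. The revealed part of the Hamiltonian has the form $\ip\sigma v\ip\sigma y$. If we knew $\ip\sigma v$ to within $\pm1$, we could replace this term by a linear one at constant cost, and obtain a new product measure. Only the component of the new mean in the unrevealed directions matters for the second moment, and this component shrinks by a factor of about $\beta$ per round. After $O(\log n)$ rounds its squared norm is $O(\log n)$, and the second moment is polynomial (\S\ref{sec:properties}).

Since we do not know $\ip\sigma v$, we sum over guesses for it. A guess at integer distance $j$ from the current mean can be discounted by $e^{-j^2/2}$, by Hoeffding's lemma. Thus only sequences of guesses with $\sum_s j_s^2=O(\log n)$ matter, and there are polynomially many of them (\S\ref{sec:conditioning}). Enumerating the guesses is what keeps the proof short. We never need to show that the iteration tracks the true magnetization, or that it is stable under perturbations.

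\subsection{Related work}

\subsubsection*{Algorithmic stochastic localization}
El Alaoui, Montanari and Sellke \cite{EMS22} sampled the SK model in normalized Wasserstein distance by simulating stochastic localization (SL). Celentano's local convexity theorem for the Thouless--Anderson--Palmer (TAP) free energy \cite{Cel24} extended this to all $\beta<1$. Vanishing TVD error was reached for $\beta<1/2$ in \cite{DLSS26} and for $\beta<1$ in \cite{LSS26}. The latter proof combines a cavity estimate for the covariance, local TAP convexity, free probability, Jarzynski's equality and a sampler for the localized measure \cite{KSTZ26}. We follow these two papers in separating the argument by a list of desiderata for a surrogate, although our list is different.

\subsubsection*{Functional inequalities and Markov chains}
Fast mixing of Glauber dynamics was proved for $\beta<1/4$ in \cite{EKZ22}, and the range was pushed slightly past $1/2$ in \cite{AKV24,Wan26,BLO26}. For all $\beta<1$, Du, Huang, Mohanty and Rajaraman \cite{DHMR26} and Hou, Liu and Yu \cite{HLY26} proved weak Poincar\'e inequalities and deduced that simulated annealing achieves inverse-polynomial error. A preprint of OpenAI \cite{Ope26} reports a spectral gap in the same range; an account of its proof is given in \cite[\S1.2]{DHMR26}. All three arguments go through SL and a form of local TAP convexity (Table~\ref{tab:related}). They give information about natural Markov chains, which our proof does not. The exponent in our running time is also very large, growing exponentially in $1/(1-\beta)$.

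\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Work & Algorithm & Main tools & Guarantee\\
\midrule
\cite{LSS26} & SL with rejection & cavity method, TAP convexity, free probability & $o(1)$-TVD\\
\cite{DHMR26} & annealing & SL, covariance bounds, TAP convexity & $n^{-K}$-TVD\\
\cite{HLY26} & annealing & SL, TAP residual bounds, TAP convexity & $n^{-K}$-TVD\\
\cite{Ope26} & Glauber dynamics & SL, covariance bounds, TAP stability & spectral gap\\
This work & branching process & conditional second moment & $n^{-K}$-TVD\\
\bottomrule
\end{tabular}
\vspace{1mm}
\caption{Total-variation samplers for the SK model that cover every $\beta<1$.}
\label{tab:related}
\end{table}

\subsubsection*{Counting and sequential sampling}
That polynomial-factor counting suffices for sampling goes back to Sinclair and Jerrum \cite{SJ89}. Our branching process is a standard form of sequential Monte Carlo, close to \cite{AV94,Gra97}. Lemma~\ref{lem:branching} is a truncated variant of the $\chi^2$ guarantee of Golowich et al.\ \cite[Theorem 3.2]{GCR26}. Li \cite{Li26} also reveals spins one at a time, for $\Z_2$ synchronization, using local TAP convexity to approximate the conditional marginals. Algorithms that approximate the SK partition function to high accuracy are given in \cite{BHL25,HLMM26}.

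\subsubsection*{Gaussian conditioning and second moments}
The closest antecedent of our analysis is the work of Bolthausen, who conditioned the disorder on TAP iterates \cite{Bol14} and then applied the second moment method \cite{Bol18}. Brennecke and Yau \cite{BY21} refined this by restricting the partition function. Belius \cite{Bel22} bounded the free energy by covering the configurations with adaptively chosen slices, which our cells resemble. These works determine or bound partition functions up to factors $e^{o(n)}$. What we add is a decomposition that loses only a polynomial factor, applies to every subcube, and can be evaluated in polynomial time. We also use the planted model, as in \cite{EMS22}, and Talagrand's argument for the lower tail of the partition function \cite[\S2.2]{Tal03}.

\section{Sampling via branching with a surrogate partition function}

Fix $\beta$ and $K$ as in Theorem~\ref{thm:main}. Throughout, $n$ is large in terms of $\beta$ and $K$, norms are Euclidean, and $\nu[f]$ denotes $\int f\,d\nu$.

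\subsection{Gibbs weights and Gaussian preliminaries}\label{sec:prelim}
Put $Y=\beta A$. For vectors $a,b,c,d\in\R^n$,
\begin{equation}\label{eq:cov}
 \E\,\ip a{Yb}\ip c{Yd}=\frac{\beta^2}n\big(\ip ac\ip bd+\ip ad\ip bc\big).
\end{equation}
For $x\in\R^n$ let $L(x)=\exp\big(\frac12\ip x{Yx}-\frac{\beta^2}{4n}\norm x^4\big)$. By \eqref{eq:cov},
\begin{equation}\label{eq:moments}
 \E L(x)=1,\qquad \E\, L(x)L(x')=\exp\Big(\frac{\beta^2}{2n}\ip x{x'}^2\Big).
\end{equation}
For $B\subseteq\cube$ set $w(B)=2^{-n}\sum_{\sigma\in B}L(\sigma)$, and let $Z=w(\cube)$. Then $\mu_{\beta A}(B)=w(B)/Z$.

We use two standard inequalities \cite[Lemma 2.2 and Theorem 5.6]{BLM13}. \emph{Hoeffding's lemma} says that a product measure $\nu$ on $\cube$ with mean $m$ satisfies
\begin{equation}\label{eq:hoeffding}
 \nu\big[e^{\ip z{\sigma-m}}\big]\le e^{\norm z^2/2}\qquad(z\in\R^n).
\end{equation}
\emph{Gaussian concentration} says that a $1$-Lipschitz function $f$ of a standard Gaussian vector satisfies $\P(f-\E f\ge t)\le e^{-t^2/2}$ for $t\ge0$.

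\begin{lemma}[Exponential moment of a squared overlap]\label{lem:square}
Let $\nu$ be a product measure on $\cube$ with mean $m$. If $\norm z\le1$ and $0<\theta<1$, then
\[
 \nu\big[e^{\theta^2\ip z\sigma^2/2}\big]\le\frac1{\sqrt{1-\theta^2}}\exp\Big(\frac{\ip zm^2}{2(1-\theta^2)}\Big).
\]
\end{lemma}
\begin{proof}
With $g\sim\mathcal N(0,1)$, the left side equals $\E_g\,\nu[e^{\theta g\ip z\sigma}]$. By \eqref{eq:hoeffding} this is at most
\[
 \E_g\, e^{\theta g\ip zm+\theta^2g^2/2}=\frac1{\sqrt{1-\theta^2}}\exp\Big(\frac{\theta^2\ip zm^2}{2(1-\theta^2)}\Big).\qedhere
\]
\end{proof}

\subsection{The surrogate}
A \emph{prefix} is a string $\tau\in\{-1,1\}^k$ with $0\le k\le n$, and $|\tau|=k$ is its length. Let $[\tau]$ be the set of configurations beginning with $\tau$, and let $\pi_\tau$ be the uniform measure on $[\tau]$. Set
\begin{equation}\label{eq:params}
 \eps=\frac{1-\beta}3,\qquad T=\Big\lceil\frac{\log n}\eps\Big\rceil,\qquad R=32T+8(2K+5)\log n,\qquad \cJ=\{j\in\Z^T:\norm j^2\le R\}.
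\end{equation}
We take $n$ large enough that $T<n$.

\begin{definition}[The iteration with guess $j$]\label{def:iteration}
Fix a prefix $\tau$ with $|\tau|<n$ and a vector $j\in\Z^T$. Start from $\pi_0=\pi_\tau$ and $P_0=I$. For $s=1,\dots,T$, let $m_{s-1}$ be the mean of $\pi_{s-1}$, and define
\begin{gather*}
 r_s=\norm{P_{s-1}m_{s-1}},\qquad v_s=P_{s-1}m_{s-1}/r_s,\qquad P_s=P_{s-1}-v_sv_s^\sT,\qquad Q_s=P_s+\tfrac12v_sv_s^\sT,\\
 y_s=Q_sYv_s,\qquad b_s=r_s+j_s,\qquad p_s=\textstyle\sum_{i\le s}b_iv_i .
\end{gather*}
If $r_s=0$, take $v_s$ to be the first nonzero column of $P_{s-1}$, normalized. Next set $\hL_s(\sigma)=e^{\ip{h_s}\sigma+c_s}$, where
\begin{equation}\label{eq:field}
 h_s=j_sv_s+b_sy_s+\frac{\beta^2b_s^2}n(I-Q_s)p_s,\qquad
 c_s=-j_sb_s-\frac{\beta^2b_s^2}{2n}\big(n+\ip{p_s}{(I-Q_s)p_s}\big),
\end{equation}
and let $\pi_s$ be the probability measure proportional to $\hL_s\pi_{s-1}$. Finally, with $m_T$ the mean of $\pi_T$, put
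\[
 r_{T+1}=\norm{P_Tm_T},\qquad \hL=\hL_1\cdots\hL_T,\qquad \hZ_{\tau,j}=\pi_\tau[\hL].
\]
\end{definition}

The vectors $v_1,\dots,v_T$ are orthonormal, and $P_s$ projects onto the orthogonal complement of $v_1,\dots,v_s$. Whether or not $r_s=0$, we have
\begin{equation}\label{eq:span}
 \ip{m_{s-1}}{v_s}=r_s,\qquad P_sm_{s-1}=0 .
\end{equation}
Thus $b_s$ is a guess for $\ip\sigma{v_s}$ at distance $|j_s|$ from its current mean. The last term of $h_s$ plays the role of the Onsager correction; Lemma~\ref{lem:factor} explains where \eqref{eq:field} comes from.

Every $\pi_s$ is a product measure. With $u_s=h_1+\dots+h_s$,
\begin{equation}\label{eq:explicit}
 (m_s)_i=\begin{cases}\tau_i,&i\le|\tau|,\\ \tanh (u_s)_i,&i>|\tau|,\end{cases}
 \qquad
 \hZ_{\tau,j}=e^{c_1+\dots+c_T}\prod_{i\le|\tau|}e^{\tau_i(u_T)_i}\prod_{i>|\tau|}\cosh(u_T)_i .
\end{equation}

\begin{definition}[Surrogate partition function]
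Let $\hZ_\tau=\sum_{j\in\cJ}\hZ_{\tau,j}$ if $|\tau|<n$, and $\hZ_\tau=L(\tau)$ if $|\tau|=n$. In both cases set $\hw(\tau)=2^{-|\tau|}\hZ_\tau>0$.
\end{definition}

\subsection{Desiderata}
The sampler uses only the following properties of the surrogate. They are proved in \S\ref{sec:implications}.

\begin{proposition}[Desiderata]\label{prop:desiderata}
There is a constant $C=C(\beta,K)$ such that for every prefix $\tau$ there is a set $\cG_\tau\subseteq\cube$, depending on $A$, for which the following hold.
\begin{enumerate}[label=\textup{(d\arabic*)},itemsep=0.3em]
\item\label{d:cost} \textbf{\textup{(Efficiency)}} $\hZ_\tau$ can be computed in time $n^C$.
\item\label{d:first} \textbf{\textup{(First moment)}} $\E\hZ_\tau\le n^C$.
\item\label{d:trunc} \textbf{\textup{(Small truncation)}} $\E\,\pi_\tau[L\one_{\cG_\tau^c}]\le n^{-2K-4}$.
\item\label{d:second} \textbf{\textup{(Truncated second moment)}} $\E\big[\pi_\tau[L\one_{\cG_\tau}]^2/\hZ_\tau\big]\le n^C$.
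\end{enumerate}
\end{proposition}

The sets $\cG_\tau$ appear only in the analysis.

\subsection{Algorithm}
For $t\ge0$, let $\Round(t)$ equal $\lfloor t\rfloor+1$ with probability $t-\lfloor t\rfloor$, and $\lfloor t\rfloor$ otherwise. It has mean $t$ and variance at most $t$. Each call uses fresh randomness. In Algorithm~\ref{alg:main}, $N(\tau)$ is the number of particles at $\tau$, and only nonzero counts are stored.

\begin{algorithm}[ht]
\caption{Branching sampler}\label{alg:main}
\begin{algorithmic}[1]
\Require the matrix $A$, and parameters $M=n^{C+3K+6}$ and $U=n^{2C+5K+9}$
\State $N(\varnothing)\gets\Round\big(M\hw(\varnothing)\big)$.
\For{$k=0,\dots,n-1$}
 \State If the counts assigned so far sum to more than $U$, stop and output $(1,\dots,1)$.\label{line:cap}
 \For{each $\tau\in\{-1,1\}^k$ with $N(\tau)>0$, and each one-spin extension $\tau'$ of $\tau$}
  \State $N(\tau')\gets\Round\big(N(\tau)\,\hw(\tau')/\hw(\tau)\big)$.
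 \EndFor
\EndFor
\State Output $\sigma\in\cube$ with probability proportional to $N(\sigma)$, or $(1,\dots,1)$ if all these counts are zero.
\end{algorithmic}
\end{algorithm}

\section{Analysis of the branching process}\label{sec:branching}

\subsection{Total-variation error}
In this subsection $A$ is fixed, and all randomness comes from the algorithm.

\begin{lemma}[Error of the branching sampler]\label{lem:branching}
For $\cG\subseteq\cube$, define the following sums over prefixes of all lengths:
\[
 W=\sum_\tau\hw(\tau),\qquad V=\sum_\tau\frac{w(\cG\cap[\tau])^2}{\hw(\tau)} .
\]
The output law $\widehat\mu$ of Algorithm~\ref{alg:main} satisfies
\[
 \TV(\widehat\mu,\mu_{\beta A})\le\frac{2\sqrt{V/M}+4w(\cG^c)}Z+\frac{MW}U .
\]
\end{lemma}
\begin{proof}
Consider the process with line~\ref{line:cap} removed. By induction on $|\tau|$, we have $\E N(\tau)=M\hw(\tau)$. The sum of all counts therefore exceeds $U$ with probability at most $MW/U$, so restoring line~\ref{line:cap} changes the output law by at most this amount.

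\ppart{Leaf counts}
For $B\subseteq\cube$ write $N(B)=\sum_{\sigma\in B}N(\sigma)$, so that $\E N(B)=Mw(B)$. Let
\[
 S_{-1}=Mw(B),\qquad S_k=\sum_{|\tau|=k}N(\tau)\frac{w(B\cap[\tau])}{\hw(\tau)}\quad(0\le k\le n).
\]
Since $w(B\cap[\tau])$ is the sum of the same quantity over the two extensions of $\tau$, this is a martingale. It ends at $S_n=N(B)$. Given the earlier levels, the counts at level $k$ are independent, and each has variance at most its mean. Hence for $B\subseteq\cG$,
\[
 \Var N(B)=\sum_{k=0}^n\E(S_k-S_{k-1})^2\le\sum_\tau M\hw(\tau)\frac{w(B\cap[\tau])^2}{\hw(\tau)^2}\le MV .
\]
For general $B$, apply this to $B\cap\cG$ and use the first moment for $B\setminus\cG$. This gives
\begin{equation}\label{eq:counts}
 \E\,|N(B)-Mw(B)|\le\sqrt{MV}+2Mw(\cG^c).
\end{equation}

\ppart{The output}
Let $N_*=N(\cube)$, and let $p\in[0,1]$ be the probability that the output lies in $B$ given the counts. Then $pN_*=N(B)$, also when $N_*=0$. Therefore
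\[
 MZ\big(p-\mu_{\beta A}(B)\big)=p\,(MZ-N_*)+\big(N(B)-Mw(B)\big).
\]
Take expectations, and apply \eqref{eq:counts} to $\cube$ and to $B$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm evaluates at most $2U+1$ surrogates, so it runs in polynomial time by \ref{d:cost}.

Let $\cG$ be the set of $\sigma$ that lie in $\cG_\tau$ for every prefix $\tau$ of $\sigma$. Note that $w(B\cap[\tau])=2^{-|\tau|}\pi_\tau[L\one_B]$, and that $\sum_\tau2^{-|\tau|}=n+1\le2n$. Summing \ref{d:first}, \ref{d:second} and \ref{d:trunc} with these weights gives
\[
 \E W\le2n^{C+1},\qquad\E V\le2n^{C+1},\qquad\E\,w(\cG^c)\le2n^{-2K-3}.
\]
By Markov's inequality and Lemma~\ref{lem:lower}, with probability at least $1-4n^{-K-1}\ge1-n^{-K}$ over $A$,
\[
 W\le2n^{C+K+2},\qquad V\le2n^{C+K+2},\qquad w(\cG^c)\le2n^{-K-2},\qquad Z\ge1/n .
\]
On this event Lemma~\ref{lem:branching} bounds the error by $(2\sqrt2+8+2)\,n^{-K-1}\le n^{-K}$.
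\end{proof}

\section{Gaussian conditioning and the cell decomposition}\label{sec:conditioning}

It remains to prove Proposition~\ref{prop:desiderata}. Fix a prefix $\tau$ with $|\tau|<n$ and write $\pi=\pi_\tau$. Fix also a deterministic $j\in\Z^T$; all objects of Definition~\ref{def:iteration} refer to this $j$. Let $\cF_s$ be the $\sigma$-field generated by $y_1,\dots,y_s$. Then $m_{s-1},r_s,v_s,P_s,Q_s,b_s$ and $p_s$ are $\cF_{s-1}$-measurable.

\subsection{Factoring the Gibbs weight}

\begin{lemma}[Gaussian conditioning]\label{lem:conditioning}
For $1\le s\le T$, the conditional law of $y_s$ given $\cF_{s-1}$ is $\mathcal N(0,\frac{\beta^2}nQ_s)$. The conditional law of $P_sYP_s$ given $\cF_s$ is that of $P_sY'P_s$, where $Y'$ is an independent copy of $Y$.
\end{lemma}
\begin{proof}
The second claim is trivial for $s=0$. Assume it for $s-1$, and condition on $\cF_{s-1}$. Both $y_s$ and $P_sYP_s$ are linear functions of $P_{s-1}YP_{s-1}$, so they are jointly Gaussian and centered, with covariances given by \eqref{eq:cov}. They are uncorrelated because $P_sv_s=0$, and hence independent. This gives the second claim for $s$. For the first, \eqref{eq:cov} gives
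\[
 \Var\ip x{y_s}=\frac{\beta^2}n\big(\norm{Q_sx}^2+\ip{Q_sx}{v_s}^2\big)=\frac{\beta^2}n\big(\norm{P_sx}^2+\tfrac12\ip x{v_s}^2\big)=\frac{\beta^2}n\ip x{Q_sx}.\qedhere
\]
\end{proof}

Define the following $\cF_{s-1}$-measurable functions of $\sigma\in\cube$:
\[
 a_s=\ip\sigma{v_s},\qquad\delta_s=a_s-b_s,\qquad q_s=\frac{\beta^2}n\ip\sigma{Q_s\sigma},\qquad e_s=\frac{\beta^2}n\Big(\sum_{i<s}\delta_i^2+\frac{\delta_s^2}2\Big).
\]
Here $\delta_s$ is the error of the guess $b_s$, and $q_s\le1$ is the conditional variance of $\ip\sigma{y_s}$. The $s$-th revealed factor of the Gibbs weight is
\[
 L_s(\sigma)=\exp\big(a_s\ip\sigma{y_s}-\tfrac12a_s^2q_s\big),\qquad\text{and we set}\quad\bL=L_1\cdots L_T .
\]

\begin{lemma}[True and surrogate factors]\label{lem:factor}
For every $\sigma\in\cube$ we have $L(\sigma)=\bL(\sigma)L(P_T\sigma)$ and
\begin{equation}\label{eq:hL}
 \hL_s(\sigma)=\exp\big(j_s\delta_s+b_s\ip\sigma{y_s}-\tfrac12b_s^2(q_s+e_s)\big).
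\end{equation}
Moreover $\E[L(P_T\sigma)\mid\cF_T]=1$, and
\begin{equation}\label{eq:onestep}
 \E[L_s\mid\cF_{s-1}]=1,\qquad
 \E[\hL_s\mid\cF_{s-1}]=e^{j_s\delta_s-b_s^2e_s/2},\qquad
 \E[L_s^2/\hL_s\mid\cF_{s-1}]=e^{-j_s\delta_s+b_s^2e_s/2+\delta_s^2q_s}.
\end{equation}
\end{lemma}
\begin{proof}
Put $x=P_s\sigma$ and $x'=P_{s-1}\sigma=x+a_sv_s$. Expanding gives
\[
 \tfrac12\ip{x'}{Yx'}-\tfrac12\ip x{Yx}=a_s\ip\sigma{y_s},\qquad\norm{x'}^4-\norm x^4=2a_s^2\ip\sigma{Q_s\sigma}.
\]
So $L(P_{s-1}\sigma)=L_s(\sigma)L(P_s\sigma)$, and the factorization follows.

Since $I-Q_s=\sum_{i<s}v_iv_i^\sT+\frac12v_sv_s^\sT$, we have $e_s=\frac{\beta^2}n\ip{\sigma-p_s}{(I-Q_s)(\sigma-p_s)}$. Using $\norm\sigma^2=n$,
\[
 q_s+e_s=\frac{\beta^2}n\big(n-2\ip\sigma{(I-Q_s)p_s}+\ip{p_s}{(I-Q_s)p_s}\big).
\]
This is affine in $\sigma$, and substituting it into \eqref{eq:hL} recovers \eqref{eq:field}.

The identity for $L(P_T\sigma)$ follows from Lemma~\ref{lem:conditioning} and \eqref{eq:moments}. The identities \eqref{eq:onestep} follow from $\E[e^{t\ip\sigma{y_s}}\mid\cF_{s-1}]=e^{t^2q_s/2}$ at $t=a_s$, $b_s$ and $2a_s-b_s$. For the last one, note that $\frac12(2a_s-b_s)^2-a_s^2+\frac12b_s^2=\delta_s^2$.
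\end{proof}

\subsection{Cells and their moments}
Let $\trunc(t)$ be the integer obtained by rounding $t$ toward zero.

\begin{definition}[Cell of a guess]
The \emph{cell} of $j$ is the $\cF_T$-measurable set
\[
 \cC_j=\big\{\sigma\in\cube:\ j_s=\trunc\ip{\sigma-m_{s-1}}{v_s}\text{ for }s=1,\dots,T\big\}.
\]
\end{definition}

For a given $A$, the vectors $m_{s-1}$ and $v_s$ depend on $j$ only through $j_1,\dots,j_{s-1}$. So each $\sigma$ determines $j_1,j_2,\dots$ in turn, and \emph{the cells $\cC_j$, $j\in\Z^T$, partition the cube}. By \eqref{eq:span} we have $\delta_s=\ip{\sigma-m_{s-1}}{v_s}-j_s$. Hence every $\sigma\in\cC_j$ satisfies
\begin{equation}\label{eq:cell}
 |\delta_s|<1,\qquad j_s\delta_s\ge0,\qquad\norm a\le\sqrt n,\qquad\norm b\le\sqrt n+\sqrt T\le2\sqrt n,
\end{equation}
where $a=(a_s)_{s\le T}$ and $b=(b_s)_{s\le T}$, and the bound on $\norm a$ is Bessel's inequality.

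\begin{lemma}[Moment bounds for one guess]\label{lem:cell}
For every $j\in\Z^T$:
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0.2em]
\item $\E\hZ_{\tau,j}\le e^{-\norm j^2/2}$;
\item $\E\,\pi\big[\one_{\cC_j}\bL^2/\hL\big]\le e^{3T}$;
\item $\E\,\pi[\one_{\cC_j}L]\le e^{3T/2-\norm j^2/4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ppart{Part (a)}
We have $\hZ_{\tau,j}=\prod_s\pi_{s-1}[\hL_s]$, and the $s$-th factor is $\cF_s$-measurable. By \eqref{eq:onestep}, $e_s\ge0$ and \eqref{eq:hoeffding},
\[
 \E\big[\pi_{s-1}[\hL_s]\,\big|\,\cF_{s-1}\big]\le\pi_{s-1}\big[e^{j_s\delta_s}\big]=e^{-j_s^2}\,\pi_{s-1}\big[e^{j_s\ip{\sigma-m_{s-1}}{v_s}}\big]\le e^{-j_s^2/2}.
\]
Apply this for $s=T,T-1,\dots,1$.

\ppart{Part (b)}
Fix $\sigma$ and let $\Lambda=\sum_s(-j_s\delta_s+\frac12b_s^2e_s+\delta_s^2q_s)$. By \eqref{eq:onestep} and the tower property, $\E[e^{-\Lambda}\bL^2/\hL]=1$. On the event $\sigma\in\cC_j$, the bounds \eqref{eq:cell} give $e_s\le T/n$, and so $\Lambda\le0+2T+T$. Thus $\E[\one_{\cC_j}\bL^2/\hL]\le e^{3T}$. Now average over $\sigma\sim\pi$.

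\ppart{Part (c)}
Conditioning on $\cF_T$ replaces $L$ by $\bL$. By Cauchy--Schwarz,
\[
 \E\,\pi[\one_{\cC_j}\bL]\le\big(\E\,\pi[\one_{\cC_j}\bL^2/\hL]\big)^{1/2}\big(\E\,\pi[\hL]\big)^{1/2},
\]
and parts (a) and (b) finish the proof.
\end{proof}

\section{Properties of the surrogate}\label{sec:properties}

We keep the notation of \S\ref{sec:conditioning}, which did not need $\beta$ to be strictly below $1$. That hypothesis now enters twice: it makes the iteration contract, and it bounds the second moment of the unrevealed disorder.

\subsection{Decay of the unrevealed mean}
Let $D=7e^{10/\eps}/\sqrt\eps$, and define the $\cF_T$-measurable event
\[
 \cE_j=\big\{r_{T+1}\le D(1+\norm j)\big\}.
\]

\begin{lemma}[Contraction]\label{lem:decay}
For every $j\in\Z^T$, we have $\E\big[\one_{\cE_j^c}\,\pi[\one_{\cC_j}L]\big]\le Te^{-\eps^2n/2}$.
\end{lemma}
\begin{proof}
Fix $\sigma$, and let $\P^\sigma$ be the \emph{planted} law, which has density $L(\sigma)$ with respect to $\P$. It suffices to show that $\P^\sigma(\{\sigma\in\cC_j\}\cap\cE_j^c)\le Te^{-\eps^2n/2}$, and then to average over $\sigma\sim\pi$.

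\ppart{Size of the observations}
By Lemma~\ref{lem:factor}, the density of $\P^\sigma$ on $\cF_s$ is $L_1\cdots L_s$. So the conditional law of $y_s$ given $\cF_{s-1}$ is the Gaussian of Lemma~\ref{lem:conditioning} tilted by $e^{a_s\ip\sigma{y_s}}$. Its mean is $\frac{\beta^2}na_sQ_s\sigma$, which has norm at most $|a_s|/\sqrt n$. Its covariance is at most $\frac{\beta^2}nI$. By Gaussian concentration and a union bound, with $\P^\sigma$-probability at least $1-Te^{-\eps^2n/2}$,
\begin{equation}\label{eq:ynorm}
 \norm{y_s}\le\beta+\eps+\frac{|a_s|}{\sqrt n}\qquad(1\le s\le T).
\end{equation}
We show that \eqref{eq:ynorm} and $\sigma\in\cC_j$ together imply $\cE_j$.

\ppart{One step}
Recall that $P_sm_{s-1}=0$ by \eqref{eq:span}, and that $\tanh$ is $1$-Lipschitz. With \eqref{eq:explicit} this gives
\[
 r_{s+1}=\norm{P_s(m_s-m_{s-1})}\le\norm{m_s-m_{s-1}}\le\norm{h_s}.
\]
In \eqref{eq:field}, use \eqref{eq:ynorm}, the bound $\norm{p_s}\le\norm b\le2\sqrt n$, and $\beta+\eps=1-2\eps$. We obtain
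\[
 \norm{h_s}\le|j_s|+\kappa_s|b_s|,\qquad\text{where}\quad\kappa_s=1-2\eps+t_s,\quad t_s=\frac{|a_s|+2|b_s|}{\sqrt n}.
\]
By \eqref{eq:cell} we have $\sum_st_s^2\le25$, and in particular $\kappa_s\le6$. Since $|b_s|\le r_s+|j_s|$,
\begin{equation}\label{eq:recursion}
 r_{s+1}\le\kappa_sr_s+7|j_s| .
\end{equation}

\ppart{Iterating}
From $t_s\le\eps+t_s^2/(4\eps)$ and $1-\eps\ge2/3$ we get $\kappa_s\le(1-\eps)e^{3t_s^2/(8\eps)}$. So the product of $\kappa_s$ over any $\ell$ distinct indices is at most $e^{10/\eps}(1-\eps)^\ell$. Also $r_1\le\sqrt n$ and $(1-\eps)^T\le1/n$. Unrolling \eqref{eq:recursion} and applying Cauchy--Schwarz,
\[
 r_{T+1}\le e^{10/\eps}\Big((1-\eps)^T\sqrt n+7\sum_{s=1}^T(1-\eps)^{T-s}|j_s|\Big)\le e^{10/\eps}\Big(1+\frac{7\norm j}{\sqrt\eps}\Big)\le D(1+\norm j).\qedhere
\]
\end{proof}

\subsection{The conditional second moment}
Let $Z_j=\one_{\cE_j}\,\pi[\one_{\cC_j}L]$, and put
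\[
 \Gamma=\frac1{\sqrt{1-\beta^2}}\exp\Big(\frac{D^2(1+R)}{1-\beta^2}\Big).
\]

\begin{lemma}[Second moment on a cell]\label{lem:second}
For every $j\in\cJ$, we have $\E\big[Z_j^2/\hZ_{\tau,j}\big]\le\Gamma e^{3T}$.
\end{lemma}
\begin{proof}
Condition on $\cF_T$ and suppose that $\cE_j$ holds, so that $r_{T+1}^2\le2D^2(1+R)$. Let $f=\one_{\cC_j}\bL/\hL$, which is $\cF_T$-measurable. Since $\hL\pi=\hZ_{\tau,j}\pi_T$, Lemma~\ref{lem:factor} gives $Z_j=\hZ_{\tau,j}\,\pi_T[f(\sigma)L(P_T\sigma)]$. By Lemma~\ref{lem:conditioning} and \eqref{eq:moments},
\[
 \E[Z_j^2\mid\cF_T]=\hZ_{\tau,j}^2\iint f(\sigma)f(\sigma')\exp\Big(\frac{\beta^2}{2n}\ip{P_T\sigma}{\sigma'}^2\Big)\,d\pi_T(\sigma')\,d\pi_T(\sigma).
\]
The exponential is symmetric in $\sigma$ and $\sigma'$, and $2f(\sigma)f(\sigma')\le f(\sigma)^2+f(\sigma')^2$. We may therefore replace $f(\sigma)f(\sigma')$ by $f(\sigma)^2$ to get an upper bound.

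For fixed $\sigma$, the vector $z=P_T\sigma/\sqrt n$ satisfies $\norm z\le1$ and $|\ip z{m_T}|=|\ip z{P_Tm_T}|\le r_{T+1}$. Since $\pi_T$ is a product measure, Lemma~\ref{lem:square} with $\theta=\beta$ bounds the integral of the exponential over $\sigma'$ by $\Gamma$. Hence
\[
 \E\big[Z_j^2/\hZ_{\tau,j}\mid\cF_T\big]\le\Gamma\,\hZ_{\tau,j}\,\pi_T[f^2]=\Gamma\,\pi\big[\one_{\cC_j}\bL^2/\hL\big].
\]
This also holds off $\cE_j$, where $Z_j=0$. Take expectations and apply Lemma~\ref{lem:cell}(b).
\end{proof}

\subsection{Verifying the desiderata}\label{sec:implications}

\begin{proof}[Proof of Proposition~\ref{prop:desiderata}]
If $|\tau|=n$, take $\cG_\tau=\cube$. Then $\pi_\tau[L]=\hZ_\tau=L(\tau)$ has mean $1$, and all four claims are immediate.

Suppose $|\tau|<n$. Let $\cG_\tau$ be the union of the cells $\cC_j$ over those $j\in\cJ$ for which $\cE_j$ holds. Comparison with an integral gives $\sum_{i\in\Z}e^{-\lambda i^2}\le1+\sqrt{\pi/\lambda}$ for $\lambda>0$, which is below $3$ at $\lambda=1$ and below $e^2$ at $\lambda=1/8$. In particular,
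\[
 |\cJ|\le\sum_{j\in\Z^T}e^{R-\norm j^2}\le3^Te^R .
\]
As $T$ and $R$ are $O_{\beta,K}(\log n)$, the quantities $|\cJ|$, $e^{3T}$ and $\Gamma$ are all $n^{O_{\beta,K}(1)}$. None of them depends on $\tau$.

\ppart{Parts (d1) and (d2)}
We can list $\cJ$ one coordinate at a time, because every partial vector with squared norm at most $R$ extends by zeros to an element of $\cJ$. By \eqref{eq:explicit}, each $\hZ_{\tau,j}$ takes $O(Tn^2)$ operations. Lemma~\ref{lem:cell}(a) gives $\E\hZ_\tau\le|\cJ|$.

\ppart{Part (d3)}
The cells partition the cube. So a configuration outside $\cG_\tau$ lies in a cell $\cC_j$ for which either $j\notin\cJ$, or $j\in\cJ$ and $\cE_j$ fails. By Lemma~\ref{lem:cell}(c), cells of the first kind have total expected weight at most
\[
 \sum_{\norm j^2>R}e^{3T/2-\norm j^2/4}\le e^{3T/2-R/8}\sum_{j\in\Z^T}e^{-\norm j^2/8}\le e^{4T-R/8}=n^{-2K-5}.
\]
By Lemma~\ref{lem:decay}, cells of the second kind contribute at most $|\cJ|\,Te^{-\eps^2n/2}\le n^{-2K-5}$. The sum of the two is at most $n^{-2K-4}$.

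\ppart{Part (d4)}
We have $\pi[L\one_{\cG_\tau}]=\sum_{j\in\cJ}Z_j$. By Cauchy--Schwarz and Lemma~\ref{lem:second},
\[
 \E\,\frac{\big(\sum_{j\in\cJ}Z_j\big)^2}{\sum_{j\in\cJ}\hZ_{\tau,j}}\le\sum_{j\in\cJ}\E\,\frac{Z_j^2}{\hZ_{\tau,j}}\le|\cJ|\,\Gamma e^{3T}.\qedhere
\]
\end{proof}

\appendix

\section{Lower tail of the partition function}

The following bound is known, and the argument is Talagrand's \cite[\S2.2]{Tal03}. We include it to keep the proof self-contained.

\begin{lemma}\label{lem:lower}
There is $c=c(\beta)>0$ such that $\P(Z<1/n)\le e^{-c\log^2n}$ for all large $n$.
\end{lemma}
\begin{proof}
Write $A=(G+G^\sT)/\sqrt{2n}$, where $G$ has independent standard Gaussian entries. The function $F(G)=\log Z$ is convex, with gradient $\frac\beta{\sqrt{2n}}\,\mu_{\beta A}[\sigma\sigma^\sT]$. Let $S=\beta^2\ip\sigma{\sigma'}^2/(2n)$ for independent uniform $\sigma,\sigma'\in\cube$. By \eqref{eq:moments},
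\[
 \E\big[Z^2(1+\norm{\nabla F}^2)\big]=\E\big[(1+S)e^S\big]\le B
\]
for a constant $B=B(\beta)\ge1$. The last bound follows from Lemma~\ref{lem:square} with $m=0$, $z=\sigma'/\sqrt n$ and any fixed $\theta\in(\beta,1)$.

Since $\E Z=1$, the Paley--Zygmund inequality gives $\P(Z\ge\frac12)\ge\frac1{4B}$. Markov's inequality gives $\P(Z\ge\frac12,\ \norm{\nabla F}>6B)\le\frac1{9B}$. So the set $\mathcal A=\{G:Z\ge\frac12,\ \norm{\nabla F}\le6B\}$ has probability at least $\frac1{8B}$.

Let $d(G)$ be the Euclidean distance from $G$ to $\mathcal A$. Convexity gives $F(G)\ge-\log2-6B\,d(G)$. The function $d$ is $1$-Lipschitz and vanishes on $\mathcal A$, so Gaussian concentration applied to $-d$ yields $\E d\le\sqrt{2\log(8B)}$. The event $Z<1/n$ forces $d\ge\log(n/2)/(6B)$, and Gaussian concentration applied to $d$ completes the proof.
\end{proof}

\begin{thebibliography}{DHMR26}
\small

\bibitem[AKV24]{AKV24} N. Anari, F. Koehler and T.-D. Vuong. Trickle-down in localization schemes and applications. In \emph{STOC}, 2024.

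\bibitem[AV94]{AV94} D. Aldous and U. Vazirani. ``Go with the winners'' algorithms. In \emph{FOCS}, 1994.

\bibitem[Bel22]{Bel22} D. Belius. High temperature TAP upper bound for the free energy of mean field spin glasses. Preprint, 2022.

\bibitem[BHL+25]{BHL25} F. Bencs, B. Huang, D. Z. Lee, K. Liu and G. Regts. On zeros and algorithms for disordered systems: mean-field spin glasses. Preprint, 2025.

\bibitem[BLM13]{BLM13} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\bibitem[BLO26]{BLO26} M. Boban, A. Li and S. Oveis Gharan. Rank-1-perturbed trickledown theorems: Mixing time of Glauber dynamics for the Sherrington--Kirkpatrick model up to $\beta\le\frac12+\eps$. arXiv:2609.13138, 2026.

\bibitem[Bol14]{Bol14} E. Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.} 325, 2014.

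\bibitem[Bol18]{Bol18} E. Bolthausen. A Morita type proof of the replica-symmetric formula for SK. arXiv:1809.07972, 2018.

\bibitem[BY21]{BY21} C. Brennecke and H.-T. Yau. The replica symmetric formula for the SK model revisited. arXiv:2109.07354, 2021.

\bibitem[Cel24]{Cel24} M. Celentano. Sudakov--Fernique post-AMP, and a new proof of the local convexity of the TAP free energy. \emph{Ann. Probab.} 52, 2024.

\bibitem[DHMR26]{DHMR26} H. Du, B. Huang, S. Mohanty and A. Rajaraman. Sampling from the Sherrington--Kirkpatrick model up to criticality. arXiv:2610.17717, 2026.

\bibitem[DLSS26]{DLSS26} E. Davies, H. Lee, J. S. Sandhu and J. Shi. Potential Hessian Ascent III: Sampling the Sherrington--Kirkpatrick model at $\beta<1/2$. arXiv:2605.03718, 2026.

\bibitem[EKZ22]{EKZ22} R. Eldan, F. Koehler and O. Zeitouni. A spectral condition for spectral gap: fast mixing in high-temperature Ising models. \emph{Probab. Theory Related Fields} 182, 2022.

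\bibitem[EMS22]{EMS22} A. El Alaoui, A. Montanari and M. Sellke. Sampling from the Sherrington--Kirkpatrick Gibbs measure via algorithmic stochastic localization. In \emph{FOCS}, 2022.

\bibitem[GCR+26]{GCR26} N. Golowich, F. Chen, D. Rohatgi, R. Singhal, C. Domingo-Enrich, D. J. Foster and A. Krishnamurthy. Reject, resample, repeat: Understanding parallel reasoning in language model inference. arXiv:2603.07887, 2026.

\bibitem[Gra97]{Gra97} P. Grassberger. Pruned-enriched Rosenbluth method: Simulations of $\theta$ polymers of chain length up to 1,000,000. \emph{Phys. Rev. E} 56, 1997.

\bibitem[HLMM26]{HLMM26} A. Harbuzova, S. Lepsveridze, M. Majid and A. Moitra. Color coding for the Sherrington--Kirkpatrick model. arXiv:2610.10443, 2026.

\bibitem[HLY26]{HLY26} Z. Hou, J. Liu and Y. Yu. Simulated annealing and weak Poincar\'e inequalities with inverse-polynomial accuracy for the Sherrington--Kirkpatrick model. arXiv:2610.09882, 2026.

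\bibitem[KSTZ26]{KSTZ26} S. Kumar, P. Sarkar, K. Tian and Y. Zhu. High-magnetization sampling at low temperatures: Ising models and Bayesian sparse linear regression. arXiv:2609.08873, 2026.

\bibitem[Li26]{Li26} Z. Li. Efficient posterior sampling for $\Z_2$ synchronization. arXiv:2610.08199, 2026.

\bibitem[LSS26]{LSS26} H. Lee, J. S. Sandhu and J. Shi. Potential Hessian Ascent IV: Sampling the Sherrington--Kirkpatrick model at $\beta<1$. arXiv:2609.30590, 2026.

\bibitem[Ope26]{Ope26} OpenAI. A spectral gap throughout the high-temperature Sherrington--Kirkpatrick phase. Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem[SJ89]{SJ89} A. Sinclair and M. Jerrum. Approximate counting, uniform generation and rapidly mixing Markov chains. \emph{Inform. and Comput.} 82, 1989.

\bibitem[Tal03]{Tal03} M. Talagrand. \emph{Spin Glasses: A Challenge for Mathematicians}. Springer, 2003.

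\bibitem[Wan26]{Wan26} S. Wang. Optimal mixing of Glauber dynamics for the Sherrington--Kirkpatrick model at $\beta<1/2$. arXiv:2608.22159, 2026.

\end{thebibliography}

\end{document}
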